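\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\SINR}{\mathrm{SINR}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\bh}{\hat{\boldsymbol{\rho}}}

\begin{document}

\title{The Exact Worst-Case Gain of Non-Coherent Joint Transmission over Single-BS Association in Massive MIMO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Chien, Bj\"ornson, and Larsson showed that linear programming gives the optimal power allocation and user association in a Massive MIMO downlink with non-coherent joint transmission. In their simulations, the optimum rarely assigns a user to several base stations (BSs). This paper determines exactly how much such assignments can be worth. In any network with $L$ BSs, every power allocation can be converted into one that serves each user from one BS, raises the power of no BS, and lowers the sum spectral efficiency (SE) by at most
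\[
H(L)=\max_{1\le j\le m\le L}\Big\{j\log_2\frac mj+(L-m)\frac{\log_2e}{e}\Big\}<0.531\,L
\]
bit/symbol. This holds for any number of users and antennas, any fading distribution, any precoders, and any pilot allocation. The value $H(L)$ is optimal for every $L$. For $K$ users with orthogonal pilots, Rayleigh fading, and maximum ratio or zero forcing precoding, the exact value is $\max_{j\le\min(K,L)}j\log_2(L/j)$. In that case one bipartite matching achieves the bound even if the gains of some users may not offset the losses of others. We show that this stronger guarantee fails under pilot contamination, even with $H(L)$ as the bound, and that time sharing restores it with the bound $H(L)$.
\end{abstract}

\section{Introduction}

Cellular networks must deliver a required quality of service (QoS) to unevenly distributed users with limited power at each base station (BS). In Massive MIMO (multiple-input multiple-output) systems \cite{Marzetta}, this task can be handled on the time scale of the large-scale fading, because achievable spectral efficiencies (SEs) are available that depend only on channel statistics. One way to balance the load is non-coherent joint transmission, in which several BSs send independent streams to the same user. It needs no phase synchronization, but the data must be routed to several sites and decoded successively. It is therefore important to know how much is lost if every user has one serving BS.

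Joint transmission also makes the optimization easier. Max-min fair power control with one BS per user and per-BS power budgets is NP-hard \cite{Sun}, whereas power minimization with non-coherent joint transmission is convex under perfect channel knowledge \cite{Soft,Li}. Without the budgets, one BS per user suffices for power minimization \cite{Soft,Nguyen}. For Massive MIMO with estimated Rayleigh fading channels, Van Chien, Bj\"ornson, and Larsson \cite[Theorem~2]{CBL} proved that power minimization is a linear program under maximum ratio transmission (MRT) and zero forcing (ZF). They described the serving BSs through the optimal Lagrange multipliers \cite[Theorem~3]{CBL}. They also asked whether joint transmission brings substantial improvements, and found small gains in simulations. Their theorems bound neither the number of jointly served users nor the loss from serving those users by one BS.

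Bounds of this kind are known for problems without interference. Counting the nonzero entries of a vertex limits the number of split jobs in scheduling \cite{LST} and of additional paths in routing \cite{Wang}. For logarithmic utilities, the refined Shapley--Folkman bound of Bi and Tang \cite{Bi} turns such a count into a loss of at most one bit per constraint. Shmoys and Tardos \cite{ST} introduced a rounding method that overloads each machine by at most one job. Feng and Li \cite{FengLi}, building on \cite{BKV}, showed that this method loses at most $1/e$ in the expected logarithm of the value of an agent's bundle. We use the same rounding method and meet the same constant. In our problem, however, the logarithms belong to the objects being assigned, no overload is allowed, and the users interfere with each other.

This paper strengthens the association results of \cite{CBL} to optimal worst-case guarantees. The contributions are the following.
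\begin{itemize}
\item Our main result, Theorem~\ref{thm:main}, shows that the supremum of the sum SE gain of non-coherent joint transmission, over all networks with $L$ BSs, is exactly $H(L)$. The same constant is optimal for proportional fairness, and for the sum of the individual SE losses when time sharing is allowed.
\item For MRT and ZF with orthogonal pilots, which is the setting simulated in \cite{CBL}, we find the exact worst case for every number of users and BSs (Theorem~\ref{thm:orth}). Here one fixed association controls the sum of the individual losses.
\item In any network, a standard vertex argument shows that at most $L-1$ users need joint transmission, and that a fixed association keeps the sum of the individual losses within $L-1$ bit/symbol (Theorem~\ref{thm:vertex}). We prove that this bound cannot be lowered to $H(L)$ under pilot contamination (Theorem~\ref{thm:pc}).
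\end{itemize}

Section~\ref{sec:model} describes the model and Section~\ref{sec:lp} treats the linear program. Section~\ref{sec:single} contains the rounding procedure and the main results. Section~\ref{sec:num} evaluates the bounds and Section~\ref{sec:con} concludes. The longer proofs are in the appendix.

\textit{Notations:} We write $[x]^+=\max(x,0)$ and $\eta=(\log_2e)/e\approx0.5307$. Expectation is denoted by $\E\{\cdot\}$ and an indicator by $\mathbf 1\{\cdot\}$. The function $x\log_2(1/x)$, taken as zero at $x=0$, is concave and has maximum $\eta$. Running times refer to rational input data.

\section{System Model and Achievable Performance}\label{sec:model}

\subsection{Downlink Spectral Efficiency}

There are $L$ BSs with $M$ antennas each and $K$ single-antenna users. The channel from BS $i$ to user $k$ is $\mathbf h_{i,k}$. BS $i$ sends an independent stream to this user with power $\rho_{i,k}\ge0$ and precoder $\mathbf w_{i,k}$, where $\E\{\|\mathbf w_{i,k}\|^2\}=1$. We call $\br=(\rho_{i,k})$ an \emph{allocation}, and a pair $(i,k)$ with $\rho_{i,k}>0$ a \emph{link}. The transmit power of BS $i$ is $P_i(\br)=\sum_k\rho_{i,k}$.

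Throughout, SE means the achievable SE of \cite[Theorem~1]{CBL}:
\begin{equation}\label{eq:rate}
R_k(\br)=\log_2\big(1+\SINR_k(\br)\big),\qquad \SINR_k(\br)=\frac{S_k(\br)}{I_k(\br)}.
\end{equation}
The numerator and denominator of the signal-to-interference-and-noise ratio (SINR) are
\begin{equation}\label{eq:SI}
S_k(\br)=\sum_{i=1}^Lg_{i,k}\rho_{i,k},\qquad
I_k(\br)=\sigma^2+\sum_{i=1}^L\sum_{t=1}^Kc_{i,k,t}\rho_{i,t},
\end{equation}
where $\sigma^2>0$ and
\[
g_{i,k}=|\E\{\mathbf h_{i,k}^H\mathbf w_{i,k}\}|^2,\qquad
c_{i,k,t}=\E\{|\mathbf h_{i,k}^H\mathbf w_{i,t}|^2\}-g_{i,k}\mathbf 1\{t=k\}\ge0.
\]
We have omitted the pre-log factor, which is the fraction of symbols used for downlink data. It multiplies all SEs and all additive SE bounds below.

A \emph{network} is a choice of the coefficients in \eqref{eq:SI}. Every nonnegative choice occurs for some Rician fading model. Indeed, take $M\ge K$, let $\mathbf w_{i,t}$ be the $t$th unit vector, and let the $t$th entry of $\mathbf h_{i,k}$ be complex Gaussian with mean $\sqrt{g_{i,k}}\,\mathbf 1\{t=k\}$ and variance $c_{i,k,t}$.

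\subsection{Rayleigh Fading}

Consider uncorrelated Rayleigh fading with variances $\beta_{i,k}>0$. Let $\mathcal P_k$ be the set of users that have the same pilot as user $k$, including $k$. With pilot length $\tau_p$, pilot powers $p_k$, and uplink noise variance $\sigma_{\rm UL}^2$, the channel estimates have variances
\[
\theta_{i,k}=\frac{p_k\tau_p\beta_{i,k}^2}{\tau_p\sum_{t\in\mathcal P_k}p_t\beta_{i,t}+\sigma_{\rm UL}^2}.
\]
By \cite[Corollaries~1 and~2]{CBL}, the coefficients are
\begin{align}
g_{i,k}&=M\theta_{i,k},& c_{i,k,t}&=\beta_{i,k}+M\theta_{i,k}\mathbf 1\{t\in\mathcal P_k\setminus\{k\}\}&&\text{for MRT},\label{eq:mrt}\\
g_{i,k}&=(M-K)\theta_{i,k},& c_{i,k,t}&=\beta_{i,k}-\theta_{i,k}&&\text{for ZF with orthogonal pilots}.\label{eq:zf}
\end{align}
We call a network \emph{isotropic} if $c_{i,k,t}$ does not depend on $t$. Then $I_k$ is a nondecreasing function of $P_1,\dots,P_L$ alone. Both MRT and ZF give isotropic networks when the pilots are orthogonal.

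The next lemma lets us construct Rayleigh fading examples in a simpler limiting model.

\begin{lemma}\label{lem:limit}
Fix a pilot allocation and arbitrary numbers $\theta_{i,k}\ge0$. On any bounded set of allocations, the functions
\begin{equation}\label{eq:limit}
\SINR_k(\br)=\frac{\sum_i\theta_{i,k}\rho_{i,k}}{1+\sum_i\theta_{i,k}\sum_{t\in\mathcal P_k\setminus\{k\}}\rho_{i,t}}
\end{equation}
are uniform limits of the SINRs of Rayleigh fading networks with MRT. For orthogonal pilots, the same holds with ZF.
\end{lemma}
\begin{proof}
By uniform continuity, we may assume that all $\theta_{i,k}$ are positive. Set $p_k\tau_p=\sigma_{\rm UL}^2=1$. For each BS $i$ and pilot group $\mathcal P$, let $a>0$ solve $a^2=1+a\sum_{t\in\mathcal P}\sqrt{\theta_{i,t}}$, and put $\beta_{i,k}=a\sqrt{\theta_{i,k}}$ for $k\in\mathcal P$. This gives the prescribed $\theta_{i,k}$. Now take $\sigma^2=M$, divide $S_k$ and $I_k$ by $M$, and let $M\to\infty$ in \eqref{eq:mrt} or \eqref{eq:zf}.
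\end{proof}

\subsection{Single-BS Allocations}

An allocation is \emph{single-BS} if every user has at most one link. We call $\bh$ \emph{admissible for} $\br$ if it is single-BS and $P_i(\bh)\le P_i(\br)$ for all $i$. Both allocations use the same pilots and precoders. An admissible allocation obeys every per-BS budget that $\br$ obeys, and it consumes no more power. The sum of its individual SE losses is
\[
\Loss(\br,\bh)=\sum_{k=1}^K\big[R_k(\br)-R_k(\bh)\big]^+ .
\]
This quantity is at least the decrease in sum SE, since it gives no credit for users whose SE increases.

\section{User Association by Linear Programming}\label{sec:lp}

For SINR targets $\hat\xi_k>0$, amplifier factors $\Delta_i>0$, and budgets $P_{\max,i}\ge 0$, the power minimization problem of \cite{CBL} is
\begin{equation}\label{eq:lp}
\begin{aligned}
\underset{\br\ge0}{\text{minimize}}\quad&\sum_{i=1}^L\Delta_iP_i(\br)\\
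\text{subject to}\quad&S_k(\br)-\hat\xi_kI_k(\br)\ge0\quad\forall k,\\
&P_i(\br)\le P_{\max,i}\quad\forall i .
\end{aligned}
\end{equation}
By \eqref{eq:SI}, it is a linear program in every network. We first record what the counting argument of \cite{LST,Wang,Bi} gives for this program.

\begin{theorem}\label{thm:vertex}
Let $\br$ be an optimal vertex of \eqref{eq:lp}. Let $d_k$ be the number of links of user $k$, and let $L_0$ be the number of BSs that use their whole budget. Then
\begin{equation}\label{eq:count}
\sum_{k=1}^K(d_k-1)\le\min(L_0,L-1).
\end{equation}
Keeping only the link with the largest $g_{i,k}\rho_{i,k}$ for each user gives an admissible $\bh$ with $\Loss(\br,\bh)\le L-1$. For every $L\ge2$, there are feasible instances with orthogonal pilots and MRT or ZF in which $L-1$ users must have several links.
\end{theorem}
\begin{proof}
Suppose $\br$ has $n$ links. Since it is a vertex, its active SINR and power constraints have rank $n$ when restricted to these $n$ coordinates. Hence $n\le K+L_0$. If $n=K+L$, all $K+L$ constraints are active and their restricted matrix is invertible. A small change of the $n$ positive entries can then lower every $P_i$ while keeping all SINR constraints active, which contradicts optimality. This proves \eqref{eq:count}.

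Deleting the weaker links divides $S_k$ by at most $d_k$ and does not increase $I_k$. Thus $\Loss\le\sum_k\log_2d_k\le\sum_k(d_k-1)$.

For the last claim, use \eqref{eq:limit} with orthogonal pilots, $K=L-1$, and unit budgets. Let $\theta_{k,k}=\theta_{L,k}=1$ for all $k$, with all other gains zero. Joint transmission gives every user the SINR $1+1/(L-1)$, while one link gives at most $1$. Choose $\hat\xi_k=1+1/L$ and apply Lemma~\ref{lem:limit}.
\end{proof}

Thus the fraction of jointly served users at an optimal vertex is at most $(L-1)/K$, wherever the users are located. Deleting links is wasteful, however, because the released power is not used again. The next section reassigns it.

\section{Optimal Guarantees for Single-BS Association}\label{sec:single}

The results are stated in terms of two constants, in which $j$ and $m$ range over integers:
\begin{equation}\label{eq:GH}
G(K,L)=\max_{1\le j\le\min(K,L)}j\log_2\frac Lj,\qquad
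H(L)=\max_{1\le j\le m\le L}\Big\{j\log_2\frac mj+(L-m)\eta\Big\}.
\end{equation}
They satisfy $G(K,L)\le H(L)\le\eta L$.

\subsection{Rounding Procedure}\label{sec:round}

Fix an allocation $\br$. Links with $g_{i,k}=0$ can be deleted without lowering any SINR, and users with $S_k(\br)=0$ can be left unserved. We assume this has been done. For each link, define
\[
x_{i,k}=\frac{g_{i,k}\rho_{i,k}}{S_k(\br)},\qquad q_{i,k}=\frac{S_k(\br)}{g_{i,k}} .
\]
Here $x_{i,k}$ is the share of the signal of user $k$ that comes from BS $i$, and $q_{i,k}$ is the power that BS $i$ would need to supply the whole signal. We have $\sum_ix_{i,k}=1$ and $\rho_{i,k}=x_{i,k}q_{i,k}$.

We now form the slots of Shmoys and Tardos \cite{ST}. For each BS $i$ that has links, sort its users by nonincreasing $q_{i,k}$. Give them consecutive intervals $J_{i,k}$ of lengths $x_{i,k}$, closed on the left and open on the right, that partition $[0,X_i)$, where $X_i=\sum_kx_{i,k}$. Let $f_i$ equal $q_{i,k}$ on $J_{i,k}$ and zero on $[X_i,\infty)$. This function is nonincreasing and has integral $P_i(\br)$. BS $i$ has the \emph{slots} $(i,s)$ for $s=1,\dots,\lceil X_i\rceil$, and a slot is \emph{full} if $s\le X_i$. Let $y_{k,i,s}$ be the length of $J_{i,k}\cap[s-1,s)$.

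An \emph{assignment} places every user $k$ in a slot $(i,s)$ with $y_{k,i,s}>0$, such that every slot holds at most one user and every full slot holds exactly one. The vector $(y_{k,i,s})$ satisfies the linear relaxation of these conditions. Bipartite matching polytopes are integral, so this vector is a convex combination of assignments. Hence there is a random assignment that places user $k$ in slot $(i,s)$ with probability $y_{k,i,s}$. We call any such random assignment \emph{unbiased}.

It remains to choose the powers. Given an assignment, let $W_i$ be the sum of $q_{i,k}$ over the users placed at BS $i$, and put
\begin{equation}\label{eq:U}
B_i=\sum_{s\ge1}f_i(s),\qquad D_i=P_i(\br)-B_i,\qquad U_i=\frac{W_i-B_i}{D_i}.
\end{equation}
The numbers $B_i$ and $D_i$ do not depend on the assignment. For a BS without links, put $U_i=0$. A user $k$ in slot $(i,s)$ is served only by BS $i$, with power
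\begin{equation}\label{eq:hat}
\hat\rho_{i,k}=\frac{q_{i,k}}{u_k},\qquad
u_k=\begin{cases}\max(1,U_i),&s=1,\\1,&s\ge2.\end{cases}
\end{equation}

\begin{lemma}\label{lem:round}
We have $D_i>0$ for every BS with links. For every assignment, $U_i\ge0$, the allocation $\bh$ is admissible for $\br$, and
\begin{equation}\label{eq:sumu}
S_k(\bh)=\frac{S_k(\br)}{u_k},\qquad \sum_k\log_2u_k=\sum_i\log_2\max(1,U_i).
\end{equation}
For an unbiased random assignment, $\E\{U_i\}\le1$ and $\E\{I_k(\bh)\}\le I_k(\br)$ for all $i$ and $k$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:round}.
\end{proof}

Each BS therefore weakens the signal of at most one user, and it does so by a factor $U_i$ whose mean is at most one.

\subsection{Orthogonal Pilots}

\begin{theorem}\label{thm:orth}
For every allocation $\br$ in an isotropic network, one minimum-cost bipartite matching gives an admissible $\bh$ such that
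\begin{equation}\label{eq:ratio}
\sum_{k\in\mathcal J}\frac{\SINR_k(\br)}{\SINR_k(\bh)}\le L,
\end{equation}
where $\mathcal J$ is the set of users whose SINR decreases. Consequently, $|\mathcal J|\le L-1$ and
\begin{equation}\label{eq:G}
\Loss(\br,\bh)\le G(K,L).
\end{equation}
For every $K$ and $L$, no smaller constant is possible, even for the decrease in sum SE and even for Rayleigh fading with orthogonal pilots and MRT or ZF.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:orth}.
\end{proof}

Applied to a solution of \eqref{eq:lp}, the theorem gives a single-BS allocation in polynomial time. This allocation obeys all budgets and consumes no more power than the optimum with joint transmission. It misses the SE targets by at most $G(K,L)$ bit/symbol, summed over the whole network. By \eqref{eq:ratio}, at most $2^{-b}L$ users lose $b>0$ or more bit/symbol. The same conclusions apply to the max-min QoS solution of \cite{CBL}.

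\subsection{Arbitrary Fading, Precoding, and Pilot Allocation}

In a general network, moving power between the users of one BS can increase the interference elsewhere. Lemma~\ref{lem:round} controls the mean interference, and this is enough because the SE is convex in the interference.

\begin{theorem}[Main result]\label{thm:main}
For every network with $L$ BSs and every allocation $\br$, one can compute in polynomial time a list of admissible allocations, and a probability distribution on the list, with the following properties.
\begin{enumerate}
\item[(a)] A random member $\bh$ of the list satisfies
\[
\sum_k\big[R_k(\br)-\E\{R_k(\bh)\}\big]^+\le H(L).
\]
\item[(b)] For any weights $\omega_k\in[0,1]$, some member satisfies
\[
\sum_k\omega_kR_k(\bh)\ge\sum_k\omega_kR_k(\br)-H(L).
\]
\item[(c)] Some member satisfies $\prod_kR_k(\bh)\ge2^{-H(L)}\prod_kR_k(\br)$.
\end{enumerate}
For every $L$, each statement becomes false if $H(L)$ is replaced by a smaller number, regardless of running time. For (b), this is already so with all weights equal to one.
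\end{theorem}
\begin{proof}
Appendix~\ref{app:upper} proves (a)--(c), and Appendix~\ref{app:lower} proves optimality.
\end{proof}

Parts (b) and (c) concern one fixed association. In particular, the supremum over all networks and budgets of the difference between the optimal sum SEs with and without joint transmission is exactly $H(L)$. Part (a) describes time sharing between single-BS allocations, each of which obeys the budgets. The upper bounds hold for every choice of pilots and precoders, so they remain valid when both systems optimize these over the same family.

The form of $H(L)$ reflects the proof. BS $i$ contributes at most $\pi_i\log_2(1/\pi_i)\le\eta$ to the loss, where $\pi_i$ is the probability that it weakens a user. Theorem~\ref{thm:vertex} allows us to arrange that the $\pi_i$ of some group of $m$ BSs add up to an integer $j$. That group contributes at most $j\log_2(m/j)$.

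\begin{remark}
Coherent joint transmission admits no bound that is independent of $K$. Consider \eqref{eq:limit} with orthogonal pilots, all $\theta_{i,k}=1$, and budgets $\Gamma$. Coherent transmission replaces the numerator by $(\sum_i\sqrt{\rho_{i,k}})^2$ \cite[Appendix~F]{CBL} and achieves the sum SE $K\log_2(1+L^2\Gamma/K)$. Single-BS allocations achieve at most $K\log_2(1+L\Gamma/K)$. The difference tends to $K\log_2L$ as $\Gamma\to\infty$.
\end{remark}

\subsection{Fixed Association under Pilot Contamination}

Theorems~\ref{thm:orth} and~\ref{thm:main} suggest that one fixed association might always achieve $\Loss\le H(L)$. This is false, already in the Rayleigh fading model of \cite{CBL}.

\begin{theorem}\label{thm:pc}
For every integer $n\ge1$ and every $\delta>0$, there are a Rayleigh fading network with MRT, pilot reuse, $L=3n+2$, and $K=5n$, and an allocation $\br$, such that every admissible $\bh$ satisfies
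\[
\Loss(\br,\bh)\ge n\Big(4\eta+\log_2\frac34\Big)-\delta .
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:pc}.
\end{proof}

Since $4\eta+\log_2(3/4)>1.7079$, this loss exceeds $\eta L$ when $n\ge10$ and $\delta$ is small. Hence time sharing cannot be removed from Theorem~\ref{thm:main}(a). For a fixed association in general networks, the worst-case value of $\Loss/L$ for large $L$ lies between $0.569$ and $1$, by Theorems~\ref{thm:pc} and~\ref{thm:vertex}. We have not determined this constant.

\section{Numerical Values}\label{sec:num}

Table~\ref{tab} compares the exact constants with the bound from link deletion. Taking $(j,m)=(1,3)$ in \eqref{eq:GH} shows that $H(L)>\eta L-0.008$ for all $L\ge3$. Taking for $j$ the integer nearest to $L/e$ shows that $G(L,L)=\eta L-O(1/L)$.

The networks that approach $H(L)$ in Appendix~\ref{app:lower} use the general model \eqref{eq:SI} and many users. For Rayleigh fading with MRT and arbitrary pilot reuse, our results place the worst-case sum SE gain between $G(L,L)$ and $H(L)$, which differ by $O(1/L)$.

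\begin{table}[ht]
\centering
\caption{Bounds on the total loss in bit/symbol, before the pre-log factor}\label{tab}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
Number of BSs $L$&2&3&4&5&6&7&8\\\hline
Link deletion, $L-1$&1&2&3&4&5&6&7\\\hline
Any network, $H(L)$&1&1.585&2.116&2.646&3.177&3.708&4.245\\\hline
Isotropic network, $G(L,L)$&1&1.585&2&2.644&3.170&3.667&4.245\\\hline
\end{tabular}
\end{table}

Most simulations in \cite{CBL} use $L=4$, $K=20$, orthogonal pilots, and a pre-log factor of $0.9$. For every placement of the users and every shadow fading realization, at most three users then need joint transmission. Giving it up costs at most $1.8$ bit/symbol for all twenty users together, provided that the association is chosen as in Theorem~\ref{thm:orth}. For comparison, \cite{CBL} reports an average max-min SE of $2.28$ bit/symbol per user with $200$ antennas per BS.

\section{Conclusion}\label{sec:con}

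Non-coherent joint transmission adds less than $0.531$ bit/symbol per BS to the sum SE, however many users and antennas the network has. We found the exact worst case for every number of BSs, both for general networks and for MRT and ZF with orthogonal pilots. Single-BS allocations that meet these bounds are obtained in polynomial time by rounding a solution of the power minimization program. Under pilot contamination, a fixed association can suffer a larger sum of individual losses, and the best constant for that quantity remains open.

\appendices

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}

Fix a BS $i$ with links and let $n=\lceil X_i\rceil$. Since $f_i(n)=0$,
\[
D_i=\sum_{s=1}^n\int_{s-1}^s\big(f_i(z)-f_i(s)\big)\,dz .
\]
All terms are nonnegative and the last is positive, so $D_i>0$.

Let $V_s$ be the value $q_{i,k}$ of the user in slot $(i,s)$, or zero if the slot is empty. If the slot is occupied, then $V_s=f_i(z)$ for some $z\in[s-1,s)$. Only slot $n$ can be empty. In both cases $f_i(s)\le V_s\le f_i(s-1)$. Summing the lower bounds over $s\ge1$ and the upper bounds over $s\ge2$ gives
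\[
0\le W_i-B_i\le V_1 .
\]
Thus $U_i\ge0$. If $U_i\le1$, then $P_i(\bh)=W_i\le P_i(\br)$. If $U_i>1$, then $V_1\ge U_iD_i>0$, so the first slot is occupied, and
\[
P_i(\bh)=W_i-V_1\Big(1-\frac1{U_i}\Big)\le B_i+U_iD_i-(U_i-1)D_i=P_i(\br).
\]
This proves admissibility, and \eqref{eq:sumu} follows from \eqref{eq:hat}.

An unbiased assignment places user $k$ at BS $i$ with probability $x_{i,k}$. Hence $\E\{W_i\}=P_i(\br)$ and $\E\{U_i\}=1$ for every BS with links. Since $u_k\ge1$, we also have $\E\{\hat\rho_{i,k}\}\le x_{i,k}q_{i,k}=\rho_{i,k}$. The bound on $\E\{I_k(\bh)\}$ follows because $I_k$ is affine with nonnegative coefficients. \hfill$\square$

\section{Proof of Theorem~\ref{thm:orth}}\label{app:orth}

Give the cost $q_{i,k}/D_i$ to placing user $k$ in a slot of BS $i$, and compute an assignment of minimum cost. Its cost differs from $\sum_iU_i$ by a constant. An unbiased assignment has $\E\{\sum_iU_i\}\le L$, so the minimizer satisfies $\sum_iU_i\le L$.

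Admissibility and isotropy give $I_k(\bh)\le I_k(\br)$, and therefore $\SINR_k(\bh)\ge\SINR_k(\br)/u_k$. Each $k\in\mathcal J$ thus occupies the first slot of some BS $i$ and has $u_k=U_i$. These BSs are distinct and all $U_i$ are nonnegative, which proves \eqref{eq:ratio}.

Every term in \eqref{eq:ratio} exceeds one, so $|\mathcal J|\le L-1$. If $\mathcal J$ is empty, there is no loss. Otherwise, we use $(1+a)/(1+b)\le a/b$ for $a\ge b>0$ and the concavity of the logarithm to get
\[
\Loss(\br,\bh)\le\sum_{k\in\mathcal J}\log_2\frac{\SINR_k(\br)}{\SINR_k(\bh)}\le|\mathcal J|\log_2\frac L{|\mathcal J|}\le G(K,L).
\]

For optimality, let $j$ attain the maximum defining $G(K,L)$. Use \eqref{eq:limit} with orthogonal pilots and $\theta_{i,k}=\mathbf 1\{k\le j\}$. Let every BS divide a power $\Gamma$ equally among the first $j$ users. The sum SE is $j\log_2(1+L\Gamma/j)$, while every admissible allocation has sum SE at most $j\log_2(1+\Gamma)$. The difference tends to $G(K,L)$ as $\Gamma\to\infty$. Lemma~\ref{lem:limit} transfers the example to MRT and ZF. \hfill$\square$

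\section{Proof of the Upper Bounds in Theorem~\ref{thm:main}}\label{app:upper}

\emph{Step 1: A tree component.}
Leave the users with zero SINR unserved, and let $K'$ users remain. If $K'=0$, there is nothing to prove. Otherwise, consider \eqref{eq:lp} for these users with targets $\SINR_k(\br)$, budgets $P_i(\br)$, and $\Delta_i=1$, and replace $\br$ by an optimal vertex. This lowers no SE and raises no BS power, so it suffices to treat the new $\br$. By optimality, all its links have $g_{i,k}>0$.

The links form a bipartite graph on $K'+L$ vertices. By Theorem~\ref{thm:vertex}, it has at most $K'+L-1$ edges. Some connected component $\mathcal T$ therefore has fewer edges than vertices and is a tree. It contains a BS, because every user has a link. It may consist of one BS without links.

\emph{Step 2: A special unbiased assignment.}
Different components have disjoint users and slots. Outside $\mathcal T$, take any unbiased assignment. Inside $\mathcal T$, we use systematic sampling \cite{Madow} at every BS. Given an offset $\phi_i\in[0,1)$, BS $i$ \emph{selects} user $k$ for slot $(i,s)$ if $\phi_i+s-1\in J_{i,k}$. Every slot receives at most one user and every full slot receives one. The BS selects no user twice, because $J_{i,k}$ is half-open and has length at most one. If $\phi_i$ is uniform, user $k$ is selected for $(i,s)$ with probability $y_{k,i,s}$, and by BS $i$ with probability $x_{i,k}$.

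We couple the offsets so that each is uniform and each user is selected by exactly one BS $a(k)$. Root $\mathcal T$ at a BS, draw its offset uniformly, and proceed away from the root. Let $k$ be a user whose parent $i$ already has a uniform offset.
\begin{itemize}
\item If $i$ selects $k$, put $a(k)=i$. Otherwise, let $a(k)$ be the child $i'$ of $k$ with probability $x_{i',k}/(1-x_{i,k})$. Then $\Pr\{a(k)=i'\}=x_{i',k}$ for each child $i'$.
\item For each child $i'$, draw $\phi_{i'}$ uniformly from the offsets that select $k$ if $a(k)=i'$, and uniformly from the other offsets if $a(k)\ne i'$. The first set has measure $x_{i',k}$, so $\phi_{i'}$ is uniform on $[0,1)$.
\end{itemize}
By induction, this defines an unbiased assignment on $\mathcal T$.

\emph{Step 3: An integrality property.}
For every BS, put $\pi_i=\Pr\{U_i>1\}$. We claim that there is a nonempty set $\mathcal B$ of BSs such that $\sum_{i\in\mathcal B}\pi_i$ is an integer.

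For a BS $i$ in $\mathcal T$, we have $W_i=\sum_{s\ge1}f_i(\phi_i+s-1)$. This is a nonincreasing, right-continuous step function of $\phi_i$ with mean $P_i(\br)$. It can jump only at the fractional parts of the right endpoints of the intervals $J_{i,k}$. The event $\{U_i>1\}=\{W_i>P_i(\br)\}$ is therefore $\{\phi_i<\pi_i\}$, where $\pi_i<1$ and $\pi_i$ is either zero or a jump point. Each right endpoint is a partial sum of the shares $x_{i,k}$. Hence there is a possibly empty set $\mathcal A_i$ of users linked to $i$ such that
\begin{equation}\label{eq:mod}
\pi_i\equiv\sum_{k\in\mathcal A_i}x_{i,k}\pmod 1 .
\end{equation}

Call a link $(i,k)$ of $\mathcal T$ \emph{heavy} if $k\in\mathcal A_i$, and \emph{light} otherwise. Deleting the $\ell$ light links splits $\mathcal T$ into $\ell+1$ subtrees. Each light link has exactly one user endpoint, so some subtree contains no user that is incident to a light link. Let $\mathcal B$ and $\mathcal K$ be the sets of BSs and users of this subtree. All links of the users in $\mathcal K$ lie in the subtree. Thus $\mathcal B$ is nonempty, and these links are precisely the heavy links of the BSs in $\mathcal B$. By \eqref{eq:mod},
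\[
\sum_{i\in\mathcal B}\pi_i\equiv\sum_{i\in\mathcal B}\sum_{k\in\mathcal A_i}x_{i,k}=\sum_{k\in\mathcal K}\sum_ix_{i,k}=|\mathcal K|\equiv0\pmod1,
\]
which proves the claim.

\emph{Step 4: The total signal loss.}
If $\pi_i>0$, Lemma~\ref{lem:round} gives $\E\{U_i\mid U_i>1\}\le1/\pi_i$. By Jensen's inequality,
\[
\E\{\log_2\max(1,U_i)\}\le\pi_i\log_2\frac1{\pi_i}\le\eta ,
\]
and this also holds if $\pi_i=0$. Let $m=|\mathcal B|$ and $j=\sum_{i\in\mathcal B}\pi_i\in\{0,\dots,m\}$. If $j\ge1$, concavity shows that the BSs in $\mathcal B$ contribute at most $j\log_2(m/j)$ in total. If $j=0$, they contribute zero, which is the value of that expression at $j=m$. With $\delta_k=\E\{\log_2u_k\}\ge0$, equations \eqref{eq:sumu} and \eqref{eq:GH} now give
\begin{equation}\label{eq:delta}
\sum_k\delta_k\le H(L).
\end{equation}

\emph{Step 5: The interference.}
For a served user $k$, define
\[
F_k(I)=\log_2\Big(1+\frac{S_k(\br)}I\Big)=\frac1{\ln2}\int_0^{S_k(\br)}\frac{dz}{I+z},\qquad I>0.
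\]
The integrand is decreasing and log-convex in $I$. By H\"older's inequality, $F_k$ has the same properties. Hence both $F_k$ and $\log_2F_k$ are decreasing and convex. For $u\ge1$ and $z\ge0$, we have
\[
\log_2(1+z/u)\ge\log_2(1+z)-\log_2u,\qquad \log_2(1+z/u)\ge\frac1u\log_2(1+z).
\]
Apply these inequalities in each outcome with $u=u_k$ and $z=S_k(\br)/I_k(\bh)$. Jensen's inequality and $\E\{I_k(\bh)\}\le I_k(\br)$ then yield
\begin{align*}
\E\{R_k(\bh)\}&\ge\E\{F_k(I_k(\bh))\}-\delta_k\ge R_k(\br)-\delta_k,\\
\E\{\log_2R_k(\bh)\}&\ge\E\{\log_2F_k(I_k(\bh))\}-\delta_k\ge\log_2R_k(\br)-\delta_k .
\end{align*}
No independence between $u_k$ and $I_k(\bh)$ is needed. The first line and \eqref{eq:delta} prove (a). Summing the first line with weights $\omega_k$, and choosing an outcome that is at least as good as the mean, proves (b). The second line proves (c) in the same way; if some user has $R_k(\br)=0$, then (c) is trivial.

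\emph{Step 6: Computation.}
The vertex in Step 1 is found in polynomial time. So is a decomposition of the fractional matching outside $\mathcal T$ into polynomially many assignments. In Step 2, the fractional parts of the endpoints of the $J_{i,k}$ cut $[0,1)$ into at most $K+1$ intervals, and only the interval containing $\phi_i$ matters. Each draw therefore introduces a variable with at most $K+L$ values. The proof uses only its conditional distributions given one event and given the complement of that event.

On each of these two events, realize the draw as follows. Lay out the existing outcomes along an interval according to their probabilities, do the same with the values of the new variable, and take the common refinement. This adds at most $K+L$ outcomes. There are at most $K+L$ draws, so the list has polynomial length. The assignments inside and outside $\mathcal T$ are combined by one more such refinement. \hfill$\square$

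\section{Proof of Optimality in Theorem~\ref{thm:main}}\label{app:lower}

\emph{The network.}
Let $(j,m)$ attain the maximum defining $H(L)$, and put $n=L-m$. Choose a real number $b>n$ and an integer $N>b$, and let $\epsilon=b/N$. Call $m$ of the BSs \emph{shared} and the other $n$ \emph{private}. There are $K=j+mN+n$ users of three kinds.
\begin{itemize}
\item Each of $j$ \emph{central} users has gain $g_{i,k}=1$ from every shared BS.
\item Each shared BS has $N$ \emph{background} users, with gain $1/\epsilon$ from that BS.
\item Each private BS has one \emph{edge} user, with gain $1$ from that BS and gain $1/\epsilon$ from every shared BS.
\end{itemize}
All other gains are zero. Call a pair $(i,k)$ with gain $1/\epsilon$ \emph{cheap}, and let $T$ be the sum of $g_{i,k}\rho_{i,k}$ over the cheap pairs. Define
\[
\bar P=b+\frac jm+\frac{\epsilon n(1-1/e)}m,\qquad \nu=m\bar P+\frac ne .
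\]
For a parameter $\Gamma>0$, give all users the same interference-plus-noise power
\[
I_k=\frac{\nu+(1-\epsilon)T}{K\Gamma}.
\]
This has the form \eqref{eq:SI}. We have $\SINR_k=\Gamma v_k$, where
\begin{equation}\label{eq:v}
v_k=\frac{KS_k}{\nu+(1-\epsilon)T}
\end{equation}
does not depend on $\Gamma$.

\emph{Joint transmission.}
Define $\br$ through the signal powers $g_{i,k}\rho_{i,k}$. A central user receives $1/m$ from each shared BS. A background user receives $1$ from its BS. An edge user receives $1/e$ from its private BS and $(1-1/e)/m$ from each shared BS. Then $S_k=1$ for all users, each shared BS transmits $\bar P$, and each private BS transmits $1/e$. Moreover, $T=mN+n(1-1/e)$ and $\nu=j+n/e+\epsilon T$. Hence $\nu+(1-\epsilon)T=K$, and $v_k=1$ for all $k$.

\emph{Single-BS allocations.}
Consider an admissible allocation in which all $v_k$ are positive. Let $r$ edge users be served by their private BSs. Let shared BS $i$ serve $j_i$ central users and $N_i$ other users, so that $\sum_ij_i=j$ and $N\le N_i\le N+n$. Put
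\[
\Lambda=\frac{\nu-r}{\bar P}=m+\frac{n/e-r}{\bar P},\qquad \mu_i=\frac{\Lambda j_i}j .
\]
Since $|\Lambda-m|\le n/b<1$, we have $0<\Lambda<m+1$. Define positive weights
\[
\alpha_k=\begin{cases}
\mu_i,&k\text{ is a central user served by shared BS }i,\\
1-\epsilon+\epsilon\mu_i,&k\text{ is any other user served by shared BS }i,\\
e,&k\text{ is served by a private BS}.
\end{cases}
\]
A user served over a cheap pair takes the transmit power $\epsilon S_k$, and any other user takes $S_k$. The power limits therefore give
\[
\sum_k\alpha_kS_k\le(1-\epsilon)T+\bar P\sum_{i=1}^m\mu_i+r=(1-\epsilon)T+\nu .
\]
By \eqref{eq:v}, $\sum_k\alpha_kv_k\le K$. The inequality of arithmetic and geometric means yields $\prod_k\alpha_kv_k\le1$. Since $\mu_i\ge\Lambda/j$ whenever $j_i\ge1$,
\begin{equation}\label{eq:prodv}
-\sum_k\ln v_k\ge\sum_k\ln\alpha_k\ge j\ln\frac\Lambda j+r+\sum_{i=1}^mN_i\ln\Big(1+\frac{b(\mu_i-1)}N\Big).
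\end{equation}
Let $N\to\infty$ with $b$ fixed. The $\mu_i$ are bounded, so the last sum equals
\[
b(\Lambda-m)+o(1)=\frac b{\bar P}\Big(\frac ne-r\Big)+o(1),
\]
uniformly over the allocations. Next let $b\to\infty$, so that $b/\bar P\to1$ and $\Lambda\to m$. The right-hand side of \eqref{eq:prodv} tends uniformly to $j\ln(m/j)+n/e=H(L)\ln2$. Thus, for every $\delta>0$, we can fix $b$ and $N$ such that every admissible allocation satisfies
\begin{equation}\label{eq:final}
\prod_kv_k\le2^{-H(L)+\delta}.
\end{equation}
This is also true if some $v_k$ is zero.

\emph{Passing to the SE.}
The $v_k$ are bounded over the admissible allocations. Hence, uniformly over these allocations,
\begin{align*}
2^{\sum_kR_k(\bh)-\sum_kR_k(\br)}&=\prod_k\frac{1+\Gamma v_k}{1+\Gamma}\longrightarrow\prod_kv_k&&\text{as }\Gamma\to\infty,\\
\prod_k\frac{R_k(\bh)}{R_k(\br)}&=\prod_k\frac{\ln(1+\Gamma v_k)}{\ln(1+\Gamma)}\longrightarrow\prod_kv_k&&\text{as }\Gamma\to0.
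\end{align*}
Together with \eqref{eq:final}, these limits prove optimality in (b) with unit weights and in (c). Any constant that is valid in (a) is also valid in (b), so (a) is optimal as well. \hfill$\square$

\section{Proof of Theorem~\ref{thm:pc}}\label{app:pc}

By Lemma~\ref{lem:limit}, it suffices to use the model \eqref{eq:limit}. Let $\zeta=4/e-1\in(0,1)$ and let $\Gamma$ be large. There are two common BSs, $\mathsf F$ and $\mathsf C$, and $n$ identical groups. Each group has three local BSs $i=1,2,3$ and five users $A,B,V_1,V_2,V_3$. User $A$ has its own pilot, and the other four users share a second pilot. Different groups use different pilots. The nonzero gains of a group are
\[
\theta_{i,A}=\theta_{\mathsf F,B}=\theta_{\mathsf C,B}=\theta_{\mathsf C,V_i}=\Gamma,\qquad\theta_{i,V_i}=3\Gamma^2,\qquad i=1,2,3.
\]
Its nonzero powers under $\br$ are
\[
\rho_{i,A}=\frac13,\qquad\rho_{i,V_i}=\frac\zeta3,\qquad\rho_{\mathsf F,B}=1-\zeta,\qquad\rho_{\mathsf C,B}=\zeta .
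\]
Each local BS transmits $4/(3e)$, and BS $\mathsf F$ transmits $n(2-4/e)$. Users $A$ and $B$ have SINR $\Gamma$. Each $V_i$ has SINR $\zeta\Gamma^2/(1+\zeta\Gamma)=\Gamma(1+o(1))$ as $\Gamma\to\infty$.

Let $\bh$ be admissible and put $v_k=\SINR_k(\bh)/\Gamma$. We may assume that $\Loss(\br,\bh)\le L$, since the claim holds otherwise. For large $\Gamma$, all $v_k$ are then bounded below by a positive constant that depends only on $L$. Measured in nats, the loss of user $k$ is thus at least $-\ln v_k-o(1)$, uniformly in $\bh$. It is also nonnegative, so we may omit any users when bounding the total from below.

Fix a group. User $A$ is served by some local BS $i$, and $v_A=\hat\rho_{i,A}\le4/(3e)$. User $B$ is served by $\mathsf F$ or by $\mathsf C$.

If $B$ is served by $\mathsf F$, then $v_B\le\hat\rho_{\mathsf F,B}$. Using $-\ln z\ge1-z$, we get
\[
-\ln(v_Av_B)\ge2+\ln\frac34-\hat\rho_{\mathsf F,B}.
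\]

If $B$ is served by $\mathsf C$, then $V_i$ cannot be served by $\mathsf C$ as well. Otherwise, \eqref{eq:limit} would give $\SINR_B\,\SINR_{V_i}\le1$, contrary to the lower bound on the $v_k$. Hence $V_i$ is served by local BS $i$. We obtain $v_B\le\hat\rho_{\mathsf C,B}$ and $v_{V_i}\le3\hat\rho_{i,V_i}/\hat\rho_{\mathsf C,B}$. Since $\hat\rho_{i,A}+\hat\rho_{i,V_i}\le4/(3e)$,
\[
v_Av_Bv_{V_i}\le3\hat\rho_{i,A}\hat\rho_{i,V_i}\le\frac4{3e^2},
\qquad\text{so}\qquad
-\ln(v_Av_Bv_{V_i})\ge2+\ln\frac34 .
\]

In both cases the group loses at least $2+\ln(3/4)-\hat\rho_{\mathsf F,B}-o(1)$ nats. The powers $\hat\rho_{\mathsf F,B}$ of the $n$ groups add up to at most $n(2-4/e)$. The total loss is therefore at least $n(4/e+\ln(3/4))-o(1)$ nats. Dividing by $\ln2$ and taking $\Gamma$ large completes the proof. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Marzetta}
T.~L. Marzetta, ``Noncooperative cellular wireless with unlimited numbers of base station antennas,'' \emph{IEEE Trans. Wireless Commun.}, vol.~9, no.~11, pp.~3590--3600, 2010.

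\bibitem{Sun}
R.~Sun, M.~Hong, and Z.-Q. Luo, ``Joint downlink base station association and power control for max-min fairness: Computation and complexity,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~33, no.~6, 2015, arXiv:1407.2791.

\bibitem{Soft}
E.~Bj\"ornson, M.~Kountouris, and M.~Debbah, ``Massive MIMO and small cells: Improving energy efficiency by optimal soft-cell coordination,'' in \emph{Proc. Int. Conf. Telecommun.}, 2013, arXiv:1304.0553.

\bibitem{Li}
J.~Li, E.~Bj\"ornson, T.~Svensson, T.~Eriksson, and M.~Debbah, ``Joint precoding and load balancing optimization for energy-efficient heterogeneous networks,'' \emph{IEEE Trans. Wireless Commun.}, vol.~14, no.~10, 2015.

\bibitem{Nguyen}
D.~H.~N. Nguyen, L.~B. Le, and T.~Le-Ngoc, ``Optimal dynamic point selection for power minimization in multiuser downlink CoMP,'' arXiv:1611.02336, 2016.

\bibitem{CBL}
T.~Van Chien, E.~Bj\"ornson, and E.~G. Larsson, ``Joint power allocation and user association optimization for Massive MIMO systems,'' \emph{IEEE Trans. Wireless Commun.}, vol.~15, no.~9, 2016, arXiv:1601.02436.

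\bibitem{LST}
J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos, ``Approximation algorithms for scheduling unrelated parallel machines,'' \emph{Math. Program.}, vol.~46, pp.~259--271, 1990.

\bibitem{Wang}
M.~Wang, C.~W. Tan, W.~Xu, and A.~Tang, ``Cost of not splitting in routing: Characterization and estimation,'' \emph{IEEE/ACM Trans. Netw.}, vol.~19, no.~6, pp.~1849--1859, 2011.

\bibitem{Bi}
Y.~Bi and A.~Tang, ``Refined Shapley--Folkman lemma and its application in duality gap estimation,'' arXiv:1610.05416, 2016.

\bibitem{ST}
D.~B. Shmoys and \'E.~Tardos, ``An approximation algorithm for the generalized assignment problem,'' \emph{Math. Program.}, vol.~62, pp.~461--474, 1993.

\bibitem{FengLi}
Y.~Feng and S.~Li, ``A note on approximating weighted Nash social welfare with additive valuations,'' \emph{TheoretiCS}, Art.~17, 2025, arXiv:2404.15607.

\bibitem{BKV}
S.~Barman, S.~K. Krishnamurthy, and R.~Vaish, ``Finding fair and efficient allocations,'' in \emph{Proc. ACM Conf. Economics and Computation}, 2018.

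\bibitem{Madow}
W.~G. Madow, ``On the theory of systematic sampling, II,'' \emph{Ann. Math. Statist.}, vol.~20, no.~3, pp.~333--354, 1949.

\end{thebibliography}

\end{document}
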